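# OPTIMAL BOUNDS AND EXACT THRESHOLDS FOR HARMONIC BRANCHING MOMENTS

Claude

*Autonomous unpublished manuscript*

Consider a nondecreasing continuous-time branching process with $k$ ancestors, a time-dependent offspring distribution and mean population $ke^{M(t)}$. Assuming only finite means, we give a necessary and sufficient condition for the mean inverse population to be of order $e^{-M(t)}$. Under a uniform $L\log L$ hypothesis, this condition is the convergence of $\int_0^\infty e^{M(t)-kt}\,dt$. We also find the best possible upper bound in terms of Piau's thresholds $\mathfrak m_1$ and $\mathfrak m_2$, on the whole range $k>\mathfrak m_1$. It is attained by a distribution with at most three atoms. Finally, we prove a criterion in discrete time and answer a question of Piau about random products.

**Introduction.** Let $z_t$ be the size at time $t$ of a population which starts from $z_0=k\ge1$ individuals, each of which splits at rate one, independently of the others. A split at time $t$ replaces one individual by $1+L(t)$ individuals, where $L(t)\ge1$ is an integer-valued random variable whose distribution may depend on $t$. We study the supremum $h(k)$ of $\mathbb E_1\{z_t\}\,\mathbb E_k\{1/z_t\}$ over $t\ge0$.

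Piau [12] controls $h(k)$ through the parameters $\mathfrak m_1=\mathbb E\{L\}$ and $\mathfrak m_2=\mathbb E\{L^2\}/\mathbb E\{L\}$. For a homogeneous square integrable process, he proves that $h(k)$ is finite exactly when $k>\mathfrak m_1$, and that $h(k)\le1/(k-\mathfrak m_2)$ when $k>\mathfrak m_2$. For a time-dependent process with bounded $\mathfrak m_2$, he proves that $h(k)$ is infinite when $k\le\inf\mathfrak m_1$ and finite when $k>\sup\mathfrak m_1$.

This paper answers three questions left by these results. What is the best bound in terms of $\mathfrak m_1$ and $\mathfrak m_2$? What happens between $\inf\mathfrak m_1$ and $\sup\mathfrak m_1$? What remains true when the second moments are unbounded or infinite?

**1. Main results.** After the notation (Section 1.1) and a remark on the scope of the model (Section 1.2), we state the results in continuous time (Section 1.3) and in discrete time (Section 1.4). Section 1.5 compares them with the literature and Section 1.6 locates the proofs.

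1.1. *Notation.* Throughout, the distribution of $L(t)$ is measurable in $t$, and $m(t):=\mathbb E\{L(t)\}$ is finite and locally integrable.

DEFINITION 1.1. Let
$$M(t):=\int_0^t m(v)\,dv,\qquad h_k(t):=e^{M(t)}\,\mathbb E_k\{1/z_t\},\qquad h(k):=\sup_{t\ge0}h_k(t).$$
Let $h^{(s)}(k)$ be the value of $h(k)$ for the process based on $(L(s+t))_{t\ge0}$, that is, started at time $s$.

DEFINITION 1.2. For an integrable, nonzero random variable $L\ge0$, let
$$\mathfrak m_1\{L\}:=\mathbb E\{L\mid L\ne0\},\qquad \mathfrak m_2\{L\}:=\mathbb E\{L^2\}/\mathbb E\{L\},$$
$$\gamma_L(v):=\frac{\mathbb E\{L(1-e^{-vL})\}}{\mathbb E\{1-e^{-vL}\}},\qquad h_L(k):=\int_0^\infty\exp\Big(-ku+\int_0^u\gamma_L(v)\,dv\Big)\,du .$$

The next quantities are explicit functionals of the offspring distributions. They may be infinite.

DEFINITION 1.3. Let
$$K(s):=\int_s^\infty\mathbb E\big\{L(t)\min\big(1,\,L(t)\,e^{M(s)-M(t)}\big)\big\}\,dt,\qquad K^*:=\sup_{s\ge0}K(s),$$
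$$\overline{\mathfrak m}:=\inf_{v>0}\ \sup_{s\ge0}\ \frac{M(s+v)-M(s)}{v}.$$

In the homogeneous case, $\overline{\mathfrak m}=\mathfrak m_1\{L\}$ and $K^*=1+\mathbb E\{L\log L\}/\mathbb E\{L\}$. Thus $K^*<\infty$ is a uniform $L\log L$ condition. In general, the change of variable $v=M(t)-M(s)$ shows that $K^*\le1+\log b$ if $\mathfrak m_2\{L(t)\}\le b$ for every $t$. It also shows that $K^*\le1+\mathbb E\{\log Y\}$ if the size-biased versions of all the $L(t)$ are stochastically dominated by $Y$.

DEFINITION 1.4. Let $\Phi_t(x):=\mathbb E\{1-e^{-xL(t)}\}$. For $u\ge0$ and $t\ge s$, let $x_{s,t}(u)$ solve
$$\partial_t\,x_{s,t}(u)=-\Phi_t(x_{s,t}(u)),\qquad x_{s,s}(u)=u,$$
and let
$$D(s):=\lim_{t\to\infty}\log\big(e^{M(t)-M(s)}\,x_{s,t}(1)\big).$$

We show in Section 2 that this limit exists in $[0,\infty]$.

DEFINITION 1.5. A pair $(a,b)$ of real numbers is *admissible* if $(a,b)=(\mathfrak m_1\{L\},\mathfrak m_2\{L\})$ for some integer-valued $L\ge1$. For $a\ge1$, let $L_a^-$ have mean $a$ and take its values in $\{\lfloor a\rfloor,\lfloor a\rfloor+1\}$. Let $L^+_{1,1}:=1$. For an admissible pair with $a>1$, put $\kappa:=a(b-1)/(a-1)$ and $n:=\lfloor\kappa\rfloor$, and let $L^+_{a,b}$ take its values in $\{1,n,n+1\}$, with
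$$\mathbb P\{L^+_{a,b}=n\}=\frac{(a-1)(n+1-\kappa)}{n-1},\qquad \mathbb P\{L^+_{a,b}=n+1\}=\frac{(a-1)(\kappa-n)}{n}.$$

Lemma 4.1 shows that $L^+_{a,b}$ is well defined. It also shows that any constraints $\mathfrak m_1\le a$, $\mathfrak m_2\le b$ are equivalent to those given by an admissible pair.

1.2. *Reduction.* The model of [12] allows a time-dependent split intensity and the value $L(t)=0$. Let $\sigma$ be the integral over $[0,\infty)$ of the rate of the splits with $L(t)\ne0$. If $\sigma$ is infinite, a deterministic time change reduces that model to ours and preserves $h(k)$, $\mathfrak m_1$ and $\mathfrak m_2$; see [12], Proposition 1.4. If $\sigma$ is finite, the population stays equal to $k$ with probability $e^{-k\sigma}$, so $h(k)$ is finite if and only if the mean population is bounded. Hence our normalization loses no generality.

1.3. *Results in continuous time.* The first result is classical in substance. We need it in the following form.

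THEOREM 1 (Homogeneous case). *If every $L(t)$ is distributed like $L$, then $h(k)=h_L(k)$. This is finite if and only if $k>\mathfrak m_1\{L\}$ and $\mathbb E\{L\log^+L\}<\infty$.*

Next we identify the extremal processes. Write $z^+$ and $z^-$ for the homogeneous processes based on $L^+:=L^+_{a,b}$ and $L^-:=L^-_a$.

THEOREM 2 (Optimal bounds). *Let $(a,b)$ be admissible.*

(i) *If $\mathfrak m_1\{L(t)\}\le a$ and $\mathfrak m_2\{L(t)\}\le b$ for every $t$, then, for every $k$, every $t$ and every $r>0$,*
$$\mathbb E_k\{z_t^{-r}\}\le\mathbb E_k\{(z^+_{M(t)/a})^{-r}\}.$$
*In particular, $h(k)\le h_{L^+}(k)$.*

(ii) *If $\mathfrak m_1\{L(t)\}\ge a$ for every $t$, the reverse inequalities hold with $z^-$ and $L^-$ in place of $z^+$ and $L^+$.*

(iii) *Let $k>a$. Over the homogeneous processes with $(\mathfrak m_1,\mathfrak m_2)=(a,b)$, the maximum of $h(k)$ is $h_{L^+}(k)$ and the infimum is $h_{L^-}(k)$.*

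(iv) *For every $k>a$,*
$$\frac1{k-a}\le h_{L^-}(k)\le h_{L^+}(k)\le\int_0^\infty e^{-ku}\min(e^{bu},Ce^{au})\,du\le\frac C{k-a},$$
*where $C:=1$ if $a=b$, and otherwise*
$$C:=\Big(\frac{b-1}{a-1}\Big)^{a-1}\Big(\frac{b-1}{b-a}\Big)^{b-a}.$$

When $k>b>a$, even the integral in (iv) is strictly smaller than $1/(k-b)$. As an example, take $(a,b)=(3/2,5/3)$ and $k=2$. The best upper bound given by [12] is $3$. Here $L^+$ is uniform on $\{1,2\}$, and the optimal bound is
$$\int_0^1\sqrt{\frac{3}{y(2+y)}}\,dy=\sqrt3\,\log(2+\sqrt3)\approx2.28 .$$

The following theorem needs nothing beyond the standing assumptions of Section 1.1.

THEOREM 3 (General case). (i) *Let $I(k):=k\int_0^\infty e^{M(s)+D(s)-ks}\,ds$. Then*
$$e^{-k}I(k)\le h(k)\le I(k).$$
*In particular, $h(k)$ is finite if and only if $I(k)$ is finite.*

(ii) *One has the explicit bounds*
$$ke^{-k}\int_0^\infty e^{M(s)+K(s)/e-ks}\,ds\le h(k)\le1+\int_0^\infty e^{M(s)+kK(s)-ks}\,m(s)\,ds .$$

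(iii) *$\sup_{s\ge0}h^{(s)}(k)$ is finite if and only if $K^*<\infty$ and $k>\overline{\mathfrak m}$.*

Part (iii) is the exact time-dependent form of the condition $k>\mathfrak m_1$. For a fixed starting time, the criterion in (i) involves the function $D$, for which we have no closed form in general. This function disappears when $K^*$ is finite, and in particular under the hypotheses of [12].

THEOREM 4 (Integral test). *Assume that $K^*<\infty$.*

(i) *Let $J(k):=k\int_0^\infty e^{M(s)-ks}\,ds$. Then*
$$e^{-k}J(k)\le h(k)\le e^{kK^*}J(k).$$
*In particular, $h(k)$ is finite if and only if $J(k)$ is finite.*

(ii) *For every $k$ and every $r>0$, there is a finite constant $c=c(k,r,K^*)$ such that, for every $t\ge0$,*
$$c^{-1}J_t\le e^{rM(t)}\,\mathbb E_k\{z_t^{-r}\}\le c\,J_t,\qquad J_t:=\int_0^\infty e^{rM(s\wedge t)-ks}\,ds .$$

Part (ii) gives the order of decay of every harmonic moment, whether or not $h(k)$ is finite. Part (i) also decides borderline cases. For instance, let $L(t)\in\{1,2\}$ and $m(t)=2-\theta/(t+2)$, with $0<\theta\le2$. Then $h(2)$ is finite if and only if $\theta>1$.

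One might hope that the test of Theorem 4 remains valid whenever the martingale $e^{-M(t)}z_t$ is bounded in $L^2$. This is false, and the shift of the threshold can be computed exactly.

THEOREM 5 (Unbounded second moments). *Let $a>1$ and $0<\beta\le1$. Put $k_*:=(a-\beta)/(1-\beta)$, with $k_*:=\infty$ if $\beta=1$.*

(i) *If $\mathfrak m_1\{L(t)\}\le a$ and $\mathfrak m_2\{L(t)\}\le ce^{\beta t}$ for some $c$ and every $t$, then $h(k)$ is finite for every $k>k_*$.*

(ii) *Some process satisfies these hypotheses with $\mathfrak m_1\{L(t)\}\equiv a$, and has $h(k)=\infty$ for every $k\le k_*$. Its martingale is bounded in $L^2$.*

(iii) *For every nondecreasing unbounded function $\omega\ge1$, some process satisfies $\mathfrak m_2\{L(t)\}=O(\omega(t))$, $J(2)<\infty$ and $h(2)=\infty$.*

1.4. *Results in discrete time.* Let $(Z(n))_{n\ge0}$ be a branching process in which each individual of generation $n$ is replaced by $1+L_n$ individuals, where $L_n\ge0$ is integer-valued and integrable. Let
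$$\mu_n:=\prod_{j<n}(1+\mathbb E\{L_j\}),\qquad \pi_n:=\prod_{j<n}\mathbb P\{L_j=0\},\qquad H(k):=\sup_n\mu_n\,\mathbb E_k\{1/Z(n)\}.$$
Theorem 4 of [12] gives a sufficient condition for $H(k)$ to be finite. Under a uniform Schröder condition, the exact condition is as follows.

THEOREM 6. *Assume that $\mathbb E\{L_n^2\}\le b\,\mathbb E\{L_n\}$ and $\mathbb P\{L_n=0\}\ge\varepsilon$ for every $n$, with $b<\infty$ and $\varepsilon>0$. Then $H(k)$ is finite if and only if*
$$\sum_{n\ge0}(\mu_{n+1}-\mu_n)\,\pi_n^k<\infty .$$

We do not determine the optimal constants in discrete time.

1.5. *Relation to previous work.* The closest results are those of Piau [11, 12]. The idea of bounding harmonic moments by comparing generating functions comes from [11], where the reference distributions are negative binomial. Theorem 2 uses the true extremal distributions instead. Such distributions are familiar from discrete moment problems, see [3], and moment extremizers have been used to bound extinction probabilities, see [13]. Our constraints are inequalities on $\mathfrak m_1$ and $\mathfrak m_2$, and we give a direct proof.

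Theorem 1 can be derived from the Kesten–Stigum theorem and Harris's formula for the inverse of the Laplace transform of the martingale limit; see [1], Chapter III. Ney and Vidyashankar [10] found the three regimes of decay of the harmonic moments of a Galton–Watson process. Huang and Liu [8] and Grama, Liu and Miqueu [5] studied random environments. In the homogeneous case, Theorem 4(ii) gives the three corresponding orders $e^{-r\mathfrak m_1t}$, $te^{-kt}$ and $e^{-kt}$. For general deterministic environments, we know of no earlier necessary and sufficient condition.

The integral $K(0)$ is the continuous-time counterpart of the series which characterizes $L^1$ convergence of the martingale in a varying environment. There, sufficiency is due to Goettge [4] and necessity is proved by Iyer [9]. The exponential martingale of Section 2 goes back to Heyde [7]. The last step in the proof of Theorem 3(iii) is a scalar case of an argument of Datko [2].

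1.6. *Plan.* Section 2 expresses the harmonic moments through the flow of Definition 1.4. Theorem 1 is proved in Section 3, Theorem 2 in Section 4, Theorems 3 and 4 in Section 5, Theorem 5 in Section 6 and Theorem 6 in Section 7. In Section 8, we compute the limit of the random products of [12], with no lattice or second moment hypothesis.

**2. A deterministic flow.**

2.1. *Results.* The function $\Phi_t$ vanishes at $0$, is bounded by $1$ and is Lipschitz with constant $m(t)$. Hence the equation of Definition 1.4 has a unique absolutely continuous solution. Each $x_{s,t}$ is an increasing bijection of $[0,\infty)$, and $x_{0,t}=x_{s,t}\circ x_{0,s}$.

DEFINITION 2.1. Let $\Lambda_t(u):=e^{M(t)}x_{0,t}(u)$ and $G_t(x):=m(t)-\Phi_t(x)/x$.

PROPOSITION 2.2. *For every $r>0$,*
$$e^{rM(t)}\,\mathbb E_k\{z_t^{-r}\}=\frac{k}{\Gamma(r+1)}\int_0^\infty e^{-ku}\Lambda_t(u)^r\,du .$$

LEMMA 2.3. *For $u>0$ and almost every $t$, $\partial_t\log\Lambda_t(u)=G_t(x_{0,t}(u))$. For $x>0$,*
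$$e^{-1}\,\mathbb E\{L(t)\min(1,xL(t))\}\le G_t(x)\le\mathbb E\{L(t)\min(1,xL(t)/2)\}.$$

It follows that $\Lambda_t(u)$ increases with $t$ to a limit $\Lambda(u)\le\infty$. Thus $h_k(t)$ increases to
$$h(k)=k\int_0^\infty e^{-ku}\Lambda(u)\,du.\tag{1}$$
The same computation, started at time $s$, shows that $D(s)$ exists and that
$$D(s)=\int_s^\infty G_t(x_{s,t}(1))\,dt,\qquad e^{M(s)+D(s)}=\sup_{t\ge s}\,e^{M(t)}x_{s,t}(1).\tag{2}$$

2.2. *Proofs.*

PROOF OF PROPOSITION 2.2. The process jumps from $z$ to $z+L(t)$ at rate $z$, and it does not explode since $M$ is finite. Fix $u$. The function $f(t,z):=\exp(-x_{0,t}(u)z)$ satisfies, for almost every $t$,
$$\partial_tf(t,z)+z\,\mathbb E\{f(t,z+L(t))-f(t,z)\}=0 .$$
Hence $f(t,z_t)$ is a bounded martingale, and $\mathbb E_k\{\exp(-x_{0,t}(u)z_t)\}=e^{-ku}$.

Let $\mathcal E$ be an independent standard exponential variable. The last identity says that $\mathcal E/z_t$ and $x_{0,t}(\mathcal E/k)$ exceed $x_{0,t}(u)$ with the same probability, for every $u$. So they have the same distribution. Equating their moments of order $r$ gives the result. □

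PROOF OF LEMMA 2.3. The first assertion is the differential equation. For the second, write $G_t(x)=\mathbb E\{L(t)\psi(xL(t))\}$, where
$$\psi(y):=1-\frac{1-e^{-y}}y=\int_0^1(1-e^{-\theta y})\,d\theta .$$
The function $\psi$ is increasing and concave, with $\psi(0)=0$, $\psi'(0)=1/2$, $\psi(1)=1/e$ and $\psi\le1$. Hence $\min(1,y)/e\le\psi(y)\le\min(1,y/2)$. □

**3. Homogeneous processes.**

3.1. *Results.* Consider the process which starts from a real number $k>0$ and jumps from $z$ to $z+L$ at rate $z$, where $L\ge0$ is any real, integrable, nonzero random variable. The proofs of Section 2 apply to it. We prove Theorem 1 in this generality, for use in Section 8.

LEMMA 3.1. *One has $\mathfrak m_1\{L\}\le\gamma_L\le\mathfrak m_2\{L\}$, and $\gamma_L(v)\to\mathfrak m_1\{L\}$ as $v\to\infty$. If $L\ge1$ and $(\mathfrak m_1\{L\},\mathfrak m_2\{L\})=(a,b)$, then, with $C$ as in Theorem 2,*
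$$\exp\int_0^u\gamma_L(v)\,dv\le\min(e^{bu},Ce^{au}).$$

3.2. *Proofs.*

PROOF OF LEMMA 3.1. Given $L\ne0$, the variables $L$ and $1-e^{-vL}$ are nonnegatively correlated, which gives the lower bound. Under the size-biased distribution, $L$ and $(1-e^{-vL})/L$ are nonpositively correlated, which gives the upper bound. The limit follows by monotone convergence.

Now let $L\ge1$. We may assume that $a<b$, which forces $a>1$. Then
$$\gamma_L(v)-1=\frac{\mathbb E\{(L-1)(1-e^{-vL})\}}{\mathbb E\{1-e^{-vL}\}}\le\frac{a-1}{1-e^{-v}} .$$
Hence $\gamma_L(v)-a\le\min\big(b-a,\,(a-1)/(e^v-1)\big)$. The two terms of this minimum agree when $e^v=(b-1)/(b-a)$. Splitting the integral at this point shows that the minimum has integral $\log C$ over $(0,\infty)$. □

PROOF OF THEOREM 1. Write $m=\mathbb E\{L\}$, $\Phi=\Phi_t$ and $x_t=x_{0,t}$. Separating variables gives $t=\int_{x_t(u)}^u dv/\Phi(v)$. Therefore $x_t(u)\downarrow0$ as $t\to\infty$, and $x_t'(u)=\Phi(x_t(u))/\Phi(u)$. Consequently,
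$$\log\Lambda_t'(u)=mt-\log\frac{\Phi(u)}{\Phi(x_t(u))}=\int_{x_t(u)}^u\frac{m-\Phi'(v)}{\Phi(v)}\,dv=\int_{x_t(u)}^u\gamma_L(v)\,dv .$$
By Proposition 2.2 and Fubini's theorem, $h_k(t)=\int_0^\infty e^{-ku}\Lambda_t'(u)\,du$. This increases to $h_L(k)$.

On $(0,1]$, the ratio $\Phi(v)/v$ is bounded away from $0$ and $\infty$. Also, $\int_0^1(1-e^{-vL})\,dv/v$ lies between two constant multiples of $\log(1+L)$. So $\gamma_L$ is integrable at $0$ if and only if $\mathbb E\{L\log^+L\}<\infty$. If it is not integrable, then $h_L\equiv\infty$. If it is, Lemma 3.1 shows that $h_L(k)$ is finite exactly when $k>\mathfrak m_1\{L\}$. □

**4. Extremal distributions.**

4.1. *Results.* In this section, $L\ge1$ is integer-valued.

LEMMA 4.1. *If $(a,b)$ is admissible, then $L^+_{a,b}$ is well defined and has parameters $(\mathfrak m_1,\mathfrak m_2)=(a,b)$. For arbitrary $a,b\ge1$, the constraints $\mathfrak m_1\{L\}\le a$, $\mathfrak m_2\{L\}\le b$ are equivalent to those given by some admissible pair.*

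LEMMA 4.2. *Let $(a,b)$ be admissible, let $x>0$, and put $f(y):=1-e^{-xy}$.*

(i) *If $\mathfrak m_1\{L\}\le a$ and $\mathfrak m_2\{L\}\le b$, then $\mathbb E\{f(L)\}/\mathbb E\{L\}\ge\mathbb E\{f(L^+)\}/a$.*

(ii) *If $\mathfrak m_1\{L\}\ge a$, then $\mathbb E\{f(L)\}/\mathbb E\{L\}\le\mathbb E\{f(L^-)\}/a$.*

4.2. *Proofs.*

PROOF OF LEMMA 4.1. Let $L$ have parameters $(a,b)$ with $a>1$. Then $\kappa=\mathbb E\{L(L-1)\}/\mathbb E\{L-1\}\ge2$, so $n\ge2$. Give $n$ and $n+1$ the nonnegative masses of Definition 1.5, and give $1$ the remaining mass $p$. This signed measure has the same moments of orders $0$, $1$ and $2$ as $L$. Integrating $(y-n)(y-n-1)$, which is nonnegative on the integers, gives
$$p\,n(n-1)=\mathbb E\{(L-n)(L-n-1)\}\ge0 .$$
Thus $p\ge0$, which proves the first assertion.

Let $b_0(a):=\mathfrak m_2\{L^-_a\}$. For $j\le a\le j+1$, one has $b_0(a)=2j+1-j(j+1)/a$, so $b_0$ is an increasing bijection of $[1,\infty)$. Since $\mathbb E\{(L-j)(L-j-1)\}\ge0$, every $L$ satisfies $\mathfrak m_2\{L\}\ge b_0(\mathfrak m_1\{L\})$.

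Conversely, let $a>1$ and $b\ge b_0(a)$. For large $N$, let $Y_N$ have mean $a$ and values in $\{1,N\}$. Then $\mathbb E\{Y_N^2\}\to\infty$. So a mixture $L_N$ of $L_a^-$ and $Y_N$ has parameters $(a,b)$, and the weight of $Y_N$ in it tends to $0$. In particular, $(a,b)$ is admissible.

In the remaining cases, replace $b$ by $1$ if $a=1$, and replace $a$ by $b_0^{-1}(b)$ if $b<b_0(a)$. This does not change the constraints. □

PROOF OF LEMMA 4.2. (i) The case $a=1$ is trivial. Otherwise, let $Q(y)=c_0+c_1y-c_2y^2$ interpolate $f$ at $1$, $n$ and $n+1$. Since $f$ is concave, $c_2\ge0$. Since $f'''>0$, the difference $f(y)-Q(y)$ has the sign of $(y-1)(y-n)(y-n-1)$. Hence $f\ge Q$ on the positive integers, and $c_0=Q(0)\ge f(0)=0$. Therefore
$$\frac{\mathbb E\{f(L)\}}{\mathbb E\{L\}}\ge\frac{c_0}{\mathfrak m_1\{L\}}+c_1-c_2\,\mathfrak m_2\{L\}\ge\frac{c_0}a+c_1-c_2b=\frac{\mathbb E\{Q(L^+)\}}a=\frac{\mathbb E\{f(L^+)\}}a .$$

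(ii) Let $c_0+c_1y$ interpolate $f$ at $\lfloor a\rfloor$ and $\lfloor a\rfloor+1$. By concavity, it dominates $f$ at every integer, and in particular $c_0\ge0$. Hence $\mathbb E\{f(L)\}/\mathbb E\{L\}\le c_0/a+c_1=\mathbb E\{f(L^-)\}/a$. □

PROOF OF THEOREM 2. Let $\Phi^+$ and $x^+$ be the objects of Definition 1.4 for $z^+$. Under the hypotheses of (i), Lemma 4.2 gives $\Phi_s\ge m(s)\Phi^+/a$. So, for $u>0$,
$$\int_{x_{0,t}(u)}^u\frac{dv}{\Phi^+(v)}=\int_0^t\frac{\Phi_s(x_{0,s}(u))}{\Phi^+(x_{0,s}(u))}\,ds\ge\frac{M(t)}a .$$
This means that $x_{0,t}(u)\le x^+_{0,M(t)/a}(u)$, and Proposition 2.2 gives the first inequality in (i). Take $r=1$ and multiply by $e^{M(t)}=\mathbb E_1\{z^+_{M(t)/a}\}$. Theorem 1 then gives $h(k)\le h_{L^+}(k)$.

Part (ii) is proved in the same way, with the inequalities reversed. Part (iv) follows from Lemma 3.1 and from (ii) applied to $z^+$.

In (iii), the maximum is attained by $L^+$. For the infimum, we may assume that $a>1$, and we use the mixtures $L_N$ from the proof of Lemma 4.1. They have mean $a$ and converge in distribution to $L^-$. Hence $\gamma_{L_N}\to\gamma_{L^-}$ pointwise, with $\gamma_{L_N}\le b$. By Lemma 3.1, the integrand of $h_{L_N}(k)$ is at most $Ce^{(a-k)u}$. Dominated convergence gives $h_{L_N}(k)\to h_{L^-}(k)$. □

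**5. The exact threshold.**

5.1. *Results.* Since $L(t)\ge1$, the flow decreases at nearly unit speed until it reaches values of order one, whatever the offspring distributions are. Their tails matter only afterwards. The next two lemmas treat these two phases.

LEMMA 5.1. *For $s\le t$,*
$$u-(t-s)\le x_{s,t}(u)\le\log\big(1+(e^u-1)e^{s-t}\big).$$
*Consequently, $\Lambda(s)\le e^{M(s)+D(s)}\le\Lambda(s+1)$ for every $s\ge0$.*

LEMMA 5.2. *For every $s$, $D(s)\ge K(s)/e$. If $0\le u\le s-K(s)$, then $\Lambda(u)\le e^{M(s)}$.*

5.2. *Proofs.*

PROOF OF LEMMA 5.1. One has $1-e^{-x}\le\Phi_t(x)\le1$. So, along the flow, $\partial_tx\ge-1$ and $\partial_t\log(e^x-1)\le-1$. This proves the first assertion. It implies that $x_{0,s}(s)\le1\le x_{0,s}(s+1)$. Apply $e^{M(t)}x_{s,t}$ to these inequalities, let $t\to\infty$ and use (2). □

PROOF OF LEMMA 5.2. Since $\Phi_t(x)\le m(t)x$, one has $x_{s,t}(1)\ge e^{M(s)-M(t)}$. The first assertion now follows from (2) and Lemma 2.3.

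Let $0<u\le s-K(s)$. By Lemma 5.1, $x_{0,s}(u)<e^{u-s}\le e^{-K(s)}$, that is,
$$\Lambda_s(u)<e^{M(s)-K(s)}.$$
Suppose that there is a first time $T>s$ at which $\Lambda_T(u)=e^{M(s)}$. For $s\le t\le T$, one then has $x_{0,t}(u)\le e^{M(s)-M(t)}$. Lemma 2.3 gives
$$\log\Lambda_T(u)-\log\Lambda_s(u)\le\int_s^T\mathbb E\big\{L(t)\min\big(1,L(t)e^{M(s)-M(t)}\big)\big\}\,dt\le K(s).$$
Hence $\Lambda_T(u)<e^{M(s)}$, a contradiction. □

PROOF OF PARTS (i) AND (ii) OF THEOREM 3. By (1) and Lemma 5.1,
$$h(k)\le I(k)\le k\int_0^\infty e^{-ks}\Lambda(s+1)\,ds\le e^kh(k).$$
This is (i). With Lemma 5.2, it also gives the lower bound in (ii).

For the upper bound, (1) says that $h(k)=\mathbb E\{\Lambda(\mathcal E/k)\}$, where $\mathcal E$ is standard exponential. By Lemma 5.2,
$$\mathbb P\{\Lambda(\mathcal E/k)>e^{M(s)}\}\le e^{-k(s-K(s))}.$$
As $s$ ranges over $[0,\infty)$, $e^{M(s)}$ ranges over $[1,\infty)$. Integrating this tail bound against $de^{M(s)}$ gives the result. □

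PROOF OF THEOREM 4. Lemmas 5.1 and 5.2 give $\Lambda(u+1)\ge e^{M(u)}$ and $\Lambda(u)\le e^{M(u+K^*)}$. Inserting these in (1) proves (i).

For (ii), we claim that
$$\Lambda_t(u+1)\ge e^{M(u\wedge t)},\qquad \Lambda_t(u)\le e^{M((u+K^*)\wedge t)}\big(1+(u-t)^+\big).$$
The first bound holds because $\Lambda_t\ge\Lambda_{u\wedge t}$ and $x_{0,u\wedge t}(u+1)\ge1$. The second follows from Lemma 5.2 if $u+K^*\le t$. Otherwise it follows from $x_{0,t}(u)\le\log(1+e^{u-t})$.

Integrating, and treating $u\le t$ and $u>t$ separately in the upper bound, we get
$$e^{-k}J_t\le\int_0^\infty e^{-ku}\Lambda_t(u)^r\,du\le e^{kK^*}J_t+e^{rM(t)-kt}\int_0^\infty e^{-kv}(1+v)^r\,dv .$$
Since $e^{rM(t)-kt}\le kJ_t$, Proposition 2.2 completes the proof. □

PROOF OF PART (iii) OF THEOREM 3. For the process started at time $s$, the value of $\Lambda(1)$ is $e^{D(s)}$. So (1) and Lemma 5.2 give
$$h^{(s)}(k)\ge e^{-k+D(s)}\ge e^{-k+K(s)/e}.$$
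Thus the condition $K^*<\infty$ is necessary, and we assume it from now on.

Let $f(s):=e^{M(s)-ks}$ and $F(s):=\int_s^\infty f(v)\,dv$. Apply Theorem 4(i) to the process started at time $s$. It shows that $\sup_sh^{(s)}(k)$ is finite if and only if $F\le cf$ for some finite $c$.

If $k>\overline{\mathfrak m}$, there are $v_0>0$ and $k'<k$ such that $M(s+v_0)-M(s)\le k'v_0$ for every $s$. Then $M(s+v)-M(s)\le k'(v+v_0)$ for every $s$ and $v$, so $F/f$ is bounded.

Conversely, assume that $F\le cf$. Then $F'\le-F/c$. Also $f\le kF$, because $M$ is nondecreasing. Hence
$$f(s+v)\le kF(s+v)\le ke^{-v/c}F(s)\le kc\,e^{-v/c}f(s).$$
This reads $M(s+v)-M(s)\le(k-1/c)v+\log(kc)$, so $\overline{\mathfrak m}\le k-1/c<k$. □

**6. Unbounded second moments.** We prove Theorem 5 by estimating $M+D$ and applying Theorem 3(i).

PROOF OF PART (i) OF THEOREM 5. We may assume that $\beta<1$. Lemma 5.1 gives $x_{s,t}(1)\le2e^{s-t}$. The inequality $\Phi_t(x)\ge1-e^{-x}$ and Lemma 2.3 give, respectively,
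$$G_t(x)\le a-1+x/2,\qquad G_t(x)\le ac\,e^{\beta t}x/2 .$$
Put $T:=s/(1-\beta)$. In (2), use the first bound on $[s,T]$ and the second on $[T,\infty)$. This yields
$$D(s)\le(a-1)(T-s)+1+ac/(1-\beta).$$
Since $M(s)\le as$, we get $M(s)+D(s)\le s+(a-1)T+O(1)=k_*s+O(1)$. Hence $I(k)$ is finite for $k>k_*$. □

PROOF OF PART (ii) OF THEOREM 5. Let $N(t):=\lceil ae^{\beta t}\rceil$. Let $L(t)=1+N(t)$ with probability $(a-1)/N(t)$, and $L(t)=1$ otherwise. Then $m(t)=a$ and $\mathbb E\{L(t)^2\}=O(e^{\beta t})$. The variance of the martingale is at most $k\int_0^\infty\mathbb E\{L(t)^2\}e^{-at}\,dt$, which is finite because $\beta<a$.

Since $\Phi_t(x)\le x+e^{-\beta t}$, one has
$$e^tx_{s,t}(1)\ge e^s-\int_s^te^{(1-\beta)v}\,dv .$$
Let $T$ be the value of $t$ for which this integral equals $e^s/2$. By (2),
$$e^{M(s)+D(s)}\ge e^{aT}x_{s,T}(1)\ge\tfrac12\,e^{s+(a-1)T}.$$
If $\beta<1$, then $T\ge s/(1-\beta)-O(1)$, so $M(s)+D(s)\ge k_*s-O(1)$. If $\beta=1$, then $T=s+e^s/2$. In both cases, $I(k)$ is infinite for every $k\le k_*$. □

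PROOF OF PART (iii) OF THEOREM 5. Let $N:=\lceil\omega\rceil$ and $g:=N^{1/(4e)}$. Since $g(t)\to\infty$, we can choose $\varepsilon_j\in(0,1/2]$ such that $\int_0^\infty\varepsilon_je^{-\varepsilon_jt}g(t)\,dt\ge2^j$ for every $j\ge1$. Put
$$f(t):=\sum_{j\ge1}2^{-j}\varepsilon_je^{-\varepsilon_jt},\qquad m(t):=2+f'(t)/f(t)\in[3/2,2].$$
Then $f$ is integrable and $fg$ is not.

Let $L(t)=1+N(t)$ with probability $(m(t)-1)/N(t)$, and $L(t)=1$ otherwise. Its mean is $m(t)$, and $\mathbb E\{L(t)^2\}\le3+N(t)$. Since $e^{M(t)-2t}=f(t)/f(0)$, the integral $J(2)$ is finite. On the other hand,
$$K(s)\ge\tfrac12\int_s^\infty\min\big(1,N(s)e^{-2(t-s)}\big)\,dt\ge\tfrac14\log N(s).$$
So $e^{D}\ge g$ by Lemma 5.2, and $I(2)$ is infinite. □

**7. Discrete time.**

PROOF OF THEOREM 6. If $(\mu_n)$ is bounded, then $H(k)$ and the series are both finite. Assume that $\mu_n\to\infty$.

Let $W_n$ be the limit of the mean-one martingale associated with one individual of generation $n$. The variance of this martingale is at most
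$$\sum_{j\ge n}\frac{\operatorname{Var}(L_j)}{(1+\mathbb E\{L_j\})^2}\,\frac{\mu_n}{\mu_j}\le b\sum_{j\ge n}\Big(\frac{\mu_n}{\mu_j}-\frac{\mu_n}{\mu_{j+1}}\Big)\le b .$$
Hence $\mathbb E\{W_n\}=1$. By the inequalities of Jensen and Paley–Zygmund, $e^{-1}\le\mathbb E\{e^{-W_n}\}\le\theta$, where $\theta<1$ depends only on $b$.

Let $\varphi(\lambda):=\mathbb E\{e^{-\lambda W_0}\}$, and let $W:=\lim Z(n)/\mu_n$. Fatou's lemma and the conditional Jensen inequality give
$$H(k)=\mathbb E_k\{1/W\}=\int_0^\infty\varphi(\lambda)^k\,d\lambda .$$

Fix $n$. Put $y_n:=\mathbb E\{e^{-W_n}\}$, and $y_j:=\mathbb E\{y_{j+1}^{1+L_j}\}$ for $j<n$. Then $y_j\le\theta$ for every $j\le n$, and $y_0=\varphi(\mu_n)$ by the branching property. With $q_j:=\mathbb P\{L_j=0\}$,
$$q_jy_{j+1}\le y_j\le y_{j+1}\big(q_j+(1-q_j)y_{j+1}\big).$$
The upper bound implies that $y_{j+1}-y_j\ge(1-\theta)(1-q_j)y_{j+1}$. Hence
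$$\sum_{j<n}(1-q_j)y_{j+1}\le1/(1-\theta).$$
It also implies that $y_j\le q_jy_{j+1}\exp((1-q_j)y_{j+1}/\varepsilon)$. Taking products over $j<n$, we obtain
$$e^{-1}\pi_n\le\varphi(\mu_n)\le e^{1/(\varepsilon(1-\theta))}\,\pi_n .$$
Finally, $\varphi$ is nonincreasing and $\pi_{n+1}\ge\varepsilon\pi_n$. So the integral of $\varphi^k$ over $[\mu_n,\mu_{n+1}]$ lies between two constant multiples of $(\mu_{n+1}-\mu_n)\pi_n^k$. Summing over $n$ proves the theorem. □

**8. Random products.**

8.1. *Results.* Let $X\ge0$ be a real random variable with mean $m\in(0,\infty)$. Let $S_n$ be the partial sums of i.i.d. copies of $X$, with $S_0=0$. For $x>0$, put
$$R_n:=\prod_{i=0}^n\Big(1+\frac m{x+S_i}\Big).$$
Piau ([12], Section 8) relates the upper limit of $\mathbb E\{R_n\}/n$ to harmonic moments when $X$ is square integrable and lattice, and he suggests that the lattice hypothesis can be removed. It can, and the limit always exists.

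THEOREM 7. *For every $x>0$,*
$$\lim_{n\to\infty}\mathbb E\{R_n\}/n=m\,h_X(x+m).$$
*This limit is finite if and only if $x>\mathfrak m_1\{X\}-m$ and $\mathbb E\{X\log^+X\}<\infty$.*

8.2. *Proofs.* We use Harris's inequality [6]: two bounded nonincreasing functions of independent real random variables are nonnegatively correlated. A step of the same kind appears in [12].

PROOF OF THEOREM 7. Let $k:=x+m$. Consider the process $z$ of Section 3 with $L=X$, and let $\tau_n$ be the time of its $n$th jump, jumps of size zero included. Then $z_{\tau_n}=k+S_n$. Given $(S_i)$, the holding times are independent and exponential, with rates $k+S_i$. Hence $\tau_n\to\infty$ almost surely, and
$$\mathbb E\{e^{m\tau_n}\mid(S_i)\}=\prod_{i=0}^{n-1}\frac{k+S_i}{k+S_i-m}=R_{n-1}.$$

The process $w_t:=e^{-mt}z_t$ is a nonnegative local martingale, so it converges to a finite limit $w$. By optional sampling and Jensen's inequality, $\mathbb E\{1/w_\tau\}\le\mathbb E\{1/w\}$ for every finite stopping time $\tau$. Together with Fatou's lemma and Theorem 1, this gives $\mathbb E\{1/w\}=h_X(k)$.

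Taking $\tau=\tau_n$, and using the inequalities of Harris and Jensen, we get
$$h_X(k)\ge\mathbb E\Big\{\frac{R_{n-1}}{k+S_n}\Big\}\ge\mathbb E\{R_{n-1}\}\,\mathbb E\Big\{\frac1{k+S_n}\Big\}\ge\frac{\mathbb E\{R_{n-1}\}}{k+nm}.$$
Thus $\limsup\mathbb E\{R_n\}/n\le m\,h_X(k)$.

Conversely, $e^{m\tau_n}/n=(k+S_n)/(nw_{\tau_n})$ converges almost surely to $m/w$, which may be infinite. Fatou's lemma gives $\liminf\mathbb E\{R_n\}/n\ge m\,h_X(k)$. The finiteness criterion is that of Theorem 1, in the generality of Section 3. □
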